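# Convergence of bounded bilateral ergodic averages: arbitrary windows and higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuny and Derriennic proved that if the symmetric ergodic averages of a measurable function are bounded above on a set of positive measure, then its symmetric, forward and backward averages converge almost everywhere to the same constant. We extend this to arbitrary families of intervals containing the origin, and characterize the families for which an almost everywhere upper bound forces convergence. We prove a version for every $\mathbb Z^d$-action, using centered boxes arbitrarily close to cubes. For exact centered cubes, boundedness implies convergence when $d=2$, but not when $d\ge7$. No integrability is assumed.

## 1. Introduction

Let $T$ be an ergodic measure-preserving action of $\mathbb Z^d$ on a standard probability space $(X,\mu)$, and let $f:X\to\mathbb R$ be measurable. For finite $U\subset\mathbb Z^d$ put
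$$S_Uf(x)=\sum_{z\in U}f(T^zx),\qquad A_Uf=\frac{S_Uf}{|U|},\qquad B_nf=A_{[-n,n]^d}f .$$
For $d=1$, write $A_n^+f=A_{[0,n)}f$ and $A_n^-f=A_{(-n,0]}f$.

### Previous results

The following results all concern $d=1$. Woś [9] proved that $A_n^+f$ has a finite limit a.e. if and only if $A_n^-f$ does. Derriennic [4] gave another approach, which shows that both converge when $\sup_n|A_n^+f|<\infty$ a.e. According to [3], a note of Hochman [5] compares one-sided and two-sided averages with finite limits. The strongest result I know for two-sided averages is the following.

**Theorem (Cuny–Derriennic [3, Theorems 1 and 3]).** *Let $d=1$ and fix $q\in\mathbb Z$. If $\limsup_n A_{[-n,n+q]}f<\infty$ on a set of positive measure, then $A_{[-n,n+q]}f$, $B_nf$, $A_n^+f$ and $A_n^-f$ converge a.e. to one constant in $[-\infty,\infty)$.*

I know of no earlier result of this kind for general windows or for $d\ge2$. There is a real-variable relative, Ward's theorem [8, Ch. IV]: an additive interval function is differentiable a.e. where its upper derivate along regular intervals is less than $+\infty$.

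### New results

A *box* is a product of finite integer intervals. Let $s(R)$ be the number of points in the shortest side of a box $R$. Call $R$ *$\lambda$-regular* if $R\subset[-\lambda s(R),\lambda s(R)]^d$. A sequence $(R_k)$ is *regular* if $s(R_k)\to\infty$ and all $R_k$ are $\lambda$-regular for a single $\lambda$. Consider the property:

**(RC)** *There is $c\in[-\infty,\infty)$ such that, for a.e. $x$, $A_{R_k}f(x)\to c$ along every regular sequence.*

This includes convergence over $[-n,n]^d$, $[0,n)^d$ and $(-n,0]^d$.

Let $\mathcal I$ be any infinite family of finite intervals of $\mathbb Z$ containing $0$. Its endpoint sets are
$$D_L^+=\{\max I:I\in\mathcal I,\ |I|\le L\},\qquad D_L^-=\{-\min I:I\in\mathcal I,\ |I|\le L\}.$$
Define
$$\rho^\pm=\lim_{\delta\downarrow0}\ \liminf_{L\to\infty}\ \max_J\frac{|D_L^\pm\cap J|}{|J|},\qquad \rho=\min(\rho^+,\rho^-),$$
where $J$ ranges over subintervals of $[0,L)$ with $|J|\ge\delta L$. Thus $\rho>0$ exactly when $\liminf_L|D_L^\pm|/L>0$ for both signs.

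**Theorem 1 (arbitrary windows).** *Let $d=1$.*

*(a) If $\sup_{I\in\mathcal I}A_If<\infty$ on a set of measure greater than $1-\rho$, then (RC) holds.*

*(b) If $\rho=0$, then every nonatomic ergodic system carries an $f$ such that $\sup_{I\in\mathcal I}A_If<\infty$ a.e., while one of $A_n^\pm f$ diverges a.e.*

Since $f$ is finite, the supremum is finite exactly when the upper limit is less than $+\infty$. The windows $[-n,n+q]$ have $\rho=1$, so (a) contains the Cuny–Derriennic theorem, which we do not use.

More generally, take windows $[-a_n,b_n]$, where $a_n,b_n\ge0$ have increments in $\{0,1\}$ and $a_n+b_n\to\infty$. The sets $D_L^\pm$ are then intervals, so $\rho\in\{0,1\}$. Hence *the Cuny–Derriennic theorem holds for these windows if and only if*
$$\liminf_n\frac{\min(a_n,b_n)}{a_n+b_n}>0 .$$

For $\kappa>1$, let $\mathcal C_\kappa$ be the family of boxes $\prod_{i=1}^d[-n_i,n_i]$ whose longest side is at most $\kappa$ times the shortest.

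**Theorem 2 (all dimensions).** *For every $d\ge1$ and $\kappa>1$ there is $\eta=\eta(d,\kappa)>0$ with the following property. If $\sup_{R\in\mathcal C_\kappa}A_Rf<\infty$ on a set of measure greater than $1-\eta$, then (RC) holds.*

Section 7 shows that for $d\ge2$ positive measure does not suffice, and that $\kappa=1$ cannot be allowed. For exact cubes, the effect of a two-sided bound depends on the dimension.

**Theorem 3 (exact cubes).**

*(a) If $d=2$ and $\sup_n|B_nf|<\infty$ a.e., then $B_nf$ converges a.e. to a constant.*

*(b) For every $d\ge7$ there are an ergodic action and a measurable $f$ such that, a.e.,*
$$-\infty<\liminf_n B_nf<0<\limsup_n B_nf<\infty .$$

I do not know whether (a) holds for $3\le d\le6$.

### Conventions

Distances are taken in the sup norm, and $U^{\langle r\rangle}$ is the closed $r$-neighbourhood of $U$ in $\mathbb Z^d$. We write $T_ig=g\circ T^{e_i}$. We use Rokhlin's lemma and the following form of the ergodic theorem.

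**(E)** *For any measure-preserving $\mathbb Z^d$-action, any bounded $\phi$ and a.e. $x$, the averages $A_{R_k}\phi(x)$ converge along every regular sequence to the conditional expectation of $\phi$ on the invariant $\sigma$-algebra.*

This follows by inclusion–exclusion from the Dunford–Zygmund theorem [7, §6.1], applied in each orthant.

## 2. A packing lemma

Let $\mathcal F(x)$ be a family of boxes depending measurably on $x$. Call $y+P$ *marked for $x$* if $P\in\mathcal F(T^yx)$. Let $\pi(U,x)$ be the largest number of points covered by disjoint marked boxes contained in $U$. The next argument is modelled on the superadditive ergodic theorem of Akcoglu and Krengel [1].

**Lemma 4.** *Suppose that, for some $\lambda$ and all $x$ in a set $E$ of positive measure, $\mathcal F(x)$ contains infinitely many $\lambda$-regular boxes. Then, for a.e. $x$, $\pi(R_k,x)/|R_k|\to1$ along every regular sequence.*

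*Proof.* Put $C_M=[0,M)^d$, $\phi_M=\pi(C_M,\cdot)/M^d$ and $\gamma=\sup_M\int\phi_M\le1$. Averaging over the $M^d$ grids of mesh $M$ gives
$$\pi(U,x)\ge\sum_{z:\ z+C_M\subset U}\phi_M(T^zx).\tag{1}$$
By (1) and (E), it suffices to prove $\gamma=1$.

Fix $0<\delta<1$, and choose $M$ with $\int\phi_M>\gamma-\delta$. By (E), there are $N$ and $E'\subset E$, with $\mu(E')\ge\mu(E)/2$, such that each $x\in E'$ has a $\lambda$-regular box $P(x)\in\mathcal F(x)$ satisfying
$$M/\delta\le s(P(x))\le N,\qquad A_{P(x)}\phi_M(x)\le\gamma+\delta .$$

Fix a typical $x$ and let $L\to\infty$. There are $(\mu(E')+o(1))L^d$ points $y$ with $T^yx\in E'$ and $y+P(T^yx)\subset C_L$. From these boxes select disjoint ones $P_j$ greedily, in order of decreasing shortest side. Each such $y$ lies within $\lambda s(P_j)$ of some $P_j$. Therefore
$$\sum_j|P_j|\ge(\beta-o(1))L^d,\qquad \beta=\tfrac12\mu(E)(1+2\lambda)^{-d}.$$

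Apply (1) to $U=C_L\setminus\bigcup_jP_j$. Only $(O_d(\delta)+o(1))L^d$ points $z\in U$ have $z+C_M\not\subset U$. Hence
$$\pi(C_L,x)\ge S_{C_L}\phi_M(x)+(1-\gamma-\delta)\sum_j|P_j|-(O_d(\delta)+o(1))L^d .$$
So $\liminf_L\phi_L\ge\gamma+(1-\gamma)\beta-O_d(\delta)$ a.e. Fatou's lemma gives $(1-\gamma)\beta\le O_d(\delta)$. Let $\delta\to0$. ∎

## 3. Proof of Theorem 2

Without integrability, no lattice point can be neglected. We therefore need exact tilings.

**Lemma 5.** *There are $\eta>0$ and $\ell_0$, depending on $d$ and $\kappa$, with the following property. Let $R$ be a box with all sides in $[\ell,2\ell]$, where $\ell\ge\ell_0$. If $W\subset\mathbb Z^d$ and $|R\setminus W|\le\eta|R|$, then $R$ is a disjoint union of boxes $y+P$ with $y\in W$ and $P\in\mathcal C_\kappa$.*

*Proof.* Take a large integer $k$ and put $\ell_0=k^2$. For a side of length $t$, choose $r\equiv t\pmod2$ with $|r-kt/\ell|\le1$. Divide the side into $r$ intervals of odd lengths, any two differing by at most $2$. Then move each interior cut by an independent, uniformly chosen even integer in $[-\ell/k^2,\ell/k^2]$.

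All lengths remain odd and equal $(\ell/k)(1+O(1/k))$. If $k$ is large in terms of $\kappa$, the product partition therefore consists of translates of members of $\mathcal C_\kappa$.

There are at most $(2k+1)^d$ tiles. Each interval has a random endpoint, so the center of a given tile equals a given point with probability at most $(2k^2/\ell)^d$. The probability that some center lies outside $W$ is thus at most $(2k+1)^d(4k^2)^d\eta$. This is less than $1$ for small $\eta$. ∎

Choose $K$ so that $V=\{\sup_{R\in\mathcal C_\kappa}A_Rf\le K\}$ has measure greater than $1-\eta$, and replace $f$ by $f-K$. A $\lambda$-regular box $R$ can be cut into $\lambda$-regular boxes with sides in $[s(R),2s(R)]$. Apply (E) and Lemma 5 with $W=\{z:T^zx\in V\}$. For a.e. $x$ and every $\lambda$, we obtain
$$S_Rf(x)\le0\quad\text{for all sufficiently large $\lambda$-regular }R.\tag{2}$$

Let $E_{t,\lambda}$ be the set where $A_Pf<t$ for infinitely many $\lambda$-regular $P$. Put
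$$c=\inf\{t:\mu(E_{t,\lambda})>0\text{ for some }\lambda\}\le0 .$$
Almost everywhere, all lower limits along regular sequences are at least $c$. If $c=0$, then (2) finishes the proof.

Otherwise fix $t\in(c,0)$ and $\lambda$ with $\mu(E_{t,\lambda})>0$. We must show that, a.e., all upper limits along regular sequences are at most $t$. As in Ward's theorem, we remove boxes of low average and partition the remainder.

**Packing.** Fix $0<\varepsilon<1/4$ and put $\Lambda=4(\lambda+1)/\varepsilon+2$. By (2), there are $N\ge1$ and a set $E\subset E_{t,\lambda}$ of positive measure on which $S_Rf\le0$ for all $\Lambda$-regular $R$ with $s(R)\ge N$. For $x\in E$, let $\mathcal F(x)$ consist of the boxes $P^*=P^{\langle\varepsilon s(P)\rangle}$, where
$$P\text{ is $\lambda$-regular},\qquad \varepsilon s(P)\ge4N,\qquad A_Pf(x)<t .$$
Put $\mathcal F(x)=\emptyset$ off $E$. For a large box $P$, let $\ell(P)$ be the power of $2$ in $(\varepsilon s(P)/4,\varepsilon s(P)/2]$.

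Fix a typical $x$ and a late term $R$ of a regular sequence. Move each face of $R$ inward by an amount in $[\ell(R),2\ell(R))$, so that the resulting box $R^-$ is a union of dyadic cubes of side $\ell(R)$. The boxes $R^-$ again form a regular sequence. By Lemma 4, $R^-$ contains disjoint marked boxes $P_j^*$ covering at least $(1-\varepsilon)|R^-|$ points. Here $P_j-y_j$ is $\lambda$-regular for some $y_j$ with $T^{y_j}x\in E$, and $A_{P_j}f(x)<t$. Moreover,
$$\sum_j|P_j|\ge(1-O_d(\varepsilon))|R| .$$

**Partition of the remainder.** Write $\ell_j=\ell(P_j)\ge N$. Move each face of $P_j$ outward by an amount in $[\ell_j,2\ell_j)$, obtaining a box $P_j^+\subset P_j^*$ that is a union of dyadic cubes of side $\ell_j$. Partition $R\setminus\bigcup_jP_j$ into three kinds of boxes.

1. The $3^d-1$ boxes forming $R\setminus R^-$. Their sides exceed $\varepsilon s(R)/4$, so their sums are nonpositive by (2).

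2. The $3^d-1$ boxes forming each $P_j^+\setminus P_j$. Their sides are at least $\ell_j$, and their translates by $-y_j$ are $\Lambda$-regular. Their sums are nonpositive because $T^{y_j}x\in E$.

3. The maximal dyadic cubes $D$ of side at most $\ell(R)$ contained in $R^-\setminus\bigcup_jP_j^+$. If $s(D)=\ell(R)$, then (2) applies. Otherwise the parent of $D$ lies in $R^-$ and meets some $P_j^+$ without being contained in it. This forces $s(D)\ge\ell_j$, and then $D-y_j$ is $\Lambda$-regular. In both cases $S_Df(x)\le0$.

It follows that $S_Rf(x)\le t\sum_j|P_j|\le t(1-O_d(\varepsilon))|R|$. Let $\varepsilon\downarrow0$ and $t\downarrow c$ along sequences. ∎

## 4. Proof of Theorem 1

**(a)** After subtracting a constant from $f$, we may assume that
$$V=\{S_If\le0\text{ for all }I\in\mathcal I\}$$
has measure greater than $1-\rho'$ for some $\rho'<\rho$. For some $\delta>0$ and all large $L$, there is an interval $J_L\subset[0,L)$ with $|J_L|\ge\delta L$ and $|D_L^+\cap J_L|\ge\rho'|J_L|$.

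By (E), for a.e. $x$ and all $L>L_0(x)$, more than $(1-\rho')|J_L|$ of the integers $b\in J_L$ satisfy $T^{L-1-b}x\in V$. One of these is $\max I$ for some $I\in\mathcal I$ with $|I|\le L$. Since $L-1-b+I=[L-|I|,L)$, we get
$$S_{[0,L)}f(x)\le S_{[0,L-|I|)}f(x).$$
By induction on $L$,
$$\sup_LS_{[0,L)}f(x)\le\max_{0\le L\le L_0(x)}S_{[0,L)}f(x)<\infty .$$
The same argument for $T^{-1}$ and the reflected intervals bounds the backward sums above. Thus $\sup_nB_nf<\infty$ a.e., and Theorem 2 with $d=1$ gives (RC).

**(b)** We adapt the tower construction of [3, Lemma 3]. By symmetry assume $\rho^+=0$. Choose $L_k\ge2^kk^2$ with $|D^+_{L_k}|\le2^{-k}k^{-2}L_k$, and put $n_k=\lfloor L_k/k^2\rfloor$. Rokhlin's lemma gives $U_k$ such that the sets $T^{-j}U_k$, $1\le j\le n_k$, are disjoint and cover measure at least $1-2^{-k}$. Since $\sum_k\mu(U_k)<\infty$, the function
$$g=\sup_k\,(L_k/k)\,1_{U_k}$$
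is finite a.e. Put $f=g\circ T-g$.

The set $\bigcup_{b\in D^+_{L_k}}T^{-b-1}U_k$ has measure at most $2^{1-k}$. So a.e. $x$ avoids it for all $k>k_0(x)$. For such $k$ and $I\in\mathcal I$, the relation $T^{\max I+1}x\in U_k$ forces $|I|>L_k$. Hence
$$S_If(x)\le g(T^{\max I+1}x)\le|I|+\max_{k\le k_0(x)}L_k ,$$
and $\sup_{\mathcal I}A_If(x)<\infty$.

On the other hand, for a.e. $x$ and all large $k$, some $1\le j\le n_k$ satisfies $g(T^jx)\ge L_k/k\ge kj$. Thus $\limsup_nA_n^+f=\infty$ a.e. Since $A_n^+f\to0$ in measure, the sequence diverges a.e. ∎

## 5. Proof of Theorem 3(a)

We replace the tilings of Lemma 5 by a local structure lemma.

For $F:\mathbb Z^2\to\mathbb R$ put $\tau^vF=F(\cdot+v)$, $\Delta_i^t=\tau^{te_i}-1$ and $\Box^n=\Delta_1^n\Delta_2^n$. Write $F[U]=\sum_{z\in U}\Box^1F(z)$. If $R=[u_1,v_1)\times[u_2,v_2)$, then $F[R]$ is the alternating sum of $F$ over $\{u_1,v_1\}\times\{u_2,v_2\}$. We call these four points the *corners* of $R$.

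A function $H(z)=a(z_1)+b(z_2)$ is called *split*. It satisfies $H[R]=0$. An *odd square* is a square of odd side, and a *diagonal* is a lattice line of slope $\pm1$.

### Local structure

The next lemma combines the self-correction idea of Blum, Luby and Rubinfeld [2] with Hyers's doubling argument [6]. In one variable, $\Delta^sg(y)=g(y+s)-g(y)$.

**Lemma 6.** *Let $g:\mathbb Z/n\to\mathbb R$, and let $\delta$ be the proportion of triples $(y,s,h)$ with $|\Delta^s\Delta^hg(y)|>M$. Then, for every $s$, $|\Delta^sg|\le8M$ outside a proportion $6\delta$ of $\mathbb Z/n$.*

*Proof.* We may assume $6\delta<1$. Fix $s$ and write $s=s'+(s-s')$ with $s'$ uniform. This shows that $|\Delta^sg(y+h)-\Delta^sg(y)|\le2M$ for all but a proportion $2\delta$ of pairs $(y,h)$. So there is $c_s$ with $|\Delta^sg-c_s|\le2M$ outside a proportion $2\delta$.

Evaluating $\Delta^{2s}g(y)=\Delta^sg(y)+\Delta^sg(y+s)$ at a suitable $y$ gives $|c_{2s}-2c_s|\le6M$. Taking $s$ with $|c_s|$ maximal yields $\max_s|c_s|\le6M$. ∎

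**Lemma 7.** *There is an absolute constant $C$ with the following property. Suppose $|F[Q]|\le K|Q|$ for every odd square $Q$ centered in a set $W$. Let $\ell\ge1$ be an integer, and suppose that*
$$|(z+[-r,r]^2)\setminus W|\le\eta r^2\quad\text{for all integers }r\ge\ell .$$
*Then there is a split $H$ such that $|F-H|\le CK\ell^2$ on $z+[-\ell,\ell]^2$, outside an exceptional set with at most $C\eta\ell$ points on each row, column and diagonal.*

*Proof.* Take $z=0$. We may assume that $\eta$ is below a small absolute constant, since otherwise the claim is trivial.

Call $g$ *small* if, for each fixed $A$, we have $|g|=O(K\ell^2)$ at all but $O(\eta\ell^2)$ points of $[-A\ell,A\ell]^2$. All increments below are $O(\ell)$. Implied constants depend only on $A$ and on the constants in these $O(\ell)$ bounds. Smallness is preserved by translations of size $O(\ell)$ and by sums of boundedly many terms. By hypothesis, $\Box^nF$ is small for positive odd $n$.

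*Step 1: $\Delta_1^s\Delta_2^tF$ is small for all $s,t$.* Fix $u\in\{0,1\}^2$, even integers $h_v$ indexed by the other three vertices $v$, and an odd $n>\sum_v|h_v|$. Expanding $\Box^m=\sum_{v\in\{0,1\}^2}\pm\tau^{mv}$ gives the standard elimination identity
$$\sum_{J\subset\{0,1\}^2\setminus\{u\}}(-1)^{|J|}\,\tau^{-\sum_{v\in J}h_vv}\ \Box^{\,n+\sum_{v\in J}h_v}=\pm\,\tau^{nu}\prod_{v\ne u}\bigl(1-\tau^{h_v(u-v)}\bigr).$$
Indeed, the term belonging to a vertex $v\ne u$ contains the factor $1-\tau^{h_v(v-v)}=0$.

Taking $u=(1,1)$ and $u=(1,0)$ shows that $\Delta_1^s\Delta_2^t(\tau^{(h,\pm h)}-1)F$ is small for even $s,t,h$. Since $(2h,0)=(h,h)+(h,-h)$, so is $\Delta_1^s\Delta_1^{2h}\Delta_2^tF$.

Let $n\ge\ell$ be odd and put $g=\Delta_2^{2n}F$. Then $\Delta_1^ng=(1+\tau^{(0,n)})\Box^nF$ is small. Let $\tilde g$ be the function of period $(n,0)$ that agrees with $g$ on $[0,n)\times\mathbb Z$. As $n\ge\ell$, the difference $g-\tilde g$ is small. Hence $\Delta_1^{4s}\Delta_1^{4h}\tilde g$ is small. Since $4$ is invertible modulo $n$, $\Delta_1^s\Delta_1^h\tilde g$ is small uniformly in $s,h$.

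Apply Lemma 6 on each row $|z_2|\le A\ell$, with a suitable $M=O(K\ell^2)$. The proportions $\delta$ of these rows sum to $O(\eta\ell)$. Therefore $\Delta_1^s\tilde g$ is small for every $s$, and so is $\Delta_1^s\Delta_2^{2n}F$.

Every even $t$ is a signed sum of at most three such numbers $2n$. This proves Step 1 for even $t$. If $s>0$ and $t$ are both odd, use
$$\Delta_1^s\Delta_2^t=\Box^s+\tau^{(0,s)}\Delta_1^s\Delta_2^{t-s}.$$
Finally, every $s$ is a signed sum of at most two positive odd numbers.

*Step 2: a first approximation.* By Step 1 and averaging, there is $p\in[-\ell,\ell]^2$ such that
$$G(y)=F(y)-F(p_1,y_2)-F(y_1,p_2)+F(p)$$
is $O(K\ell^2)$ on $[-3\ell,3\ell]^2$ outside a set $Z$ of $O(\eta\ell^2)$ points. Note that $F-G$ is split.

*Step 3: diagonals.* Fix a diagonal of slope $1$ in $[-\ell,\ell]^2$. For $y$ on it and odd $n\in[1,2\ell]$, consider the square with corners $y+\{0,n\}\times\{0,-n\}$. Its center, and each of its corners other than $y$, is an injective function of $(y,n)$. So only $O(\eta\ell^2)$ pairs have the center outside $W$ or one of those three corners in $Z$. Any other pair gives $G(y)=O(K\ell^2)$. This bound therefore holds at all but $O(\eta\ell)$ points of the diagonal. Slope $-1$ is symmetric.

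*Step 4: rows and columns.* Fix a row $j\in[-\ell,\ell]$. For $i<i'$ of opposite parity in $[-\ell,\ell]$, consider the square with bottom corners $(i,j)$ and $(i',j)$. The same count shows that
$$G(i,j)-G(i',j)=O(K\ell^2)$$
except for $O(\eta\ell^2)$ bad pairs. Since $\eta$ is small, some pair is not bad and has each of its members in only $O(\eta\ell)$ bad pairs. Hence there is $b(j)$ with $G(i,j)-b(j)=O(K\ell^2)$ for all but $O(\eta\ell)$ values of $i$.

By Step 2, $b(j)=O(K\ell^2)$ for all but $O(\eta\ell)$ rows. Define $a(i)$ in the same way for columns. Together with Step 3, these bounds show that $H=F-G+a(y_1)+b(y_2)$ has the required property. ∎

### Squares with holes

Fix $\eta=1/(100C)$. Take $K$ so large that $V=\{\sup_n|B_nf|\le K\}$ satisfies $\mu(X\setminus V)<\eta/9$. Let $X_K$ be the set where the conditional expectations of $1_V$ on the invariant $\sigma$-algebras of $T^{(1,1)}$ and $T^{(1,-1)}$ both exceed $1/2$. Markov's inequality gives $\mu(X\setminus X_K)\le4\mu(X\setminus V)$. So $X_K$ increases to a set of full measure.

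Put $W_x=\{z:T^zx\in V\}$ and fix $0<\varepsilon<1/20$. Call $x$ *$s$-good* if $\varepsilon s\ge10$ and the following hold.

* **(G1)** $|(z+[-r,r]^2)\setminus W_x|\le\eta r^2$ whenever $r\ge\varepsilon(s+|z|)$.
* **(G2)** For each sign and each interval $J\subset[-s,s]$ with $|J|\ge\varepsilon^2s$, at least half of the points $(i,\pm i)$, $i\in J$, lie in $W_x$.

By (E), a.e. $x\in X_K$ is $s$-good for all large $s$. Given $x$, call an odd square $Q$ with center $y$ *good* if $T^yx$ is $s(Q)$-good. Put $Q^*=Q^{\langle3\varepsilon s(Q)\rangle}$.

**Lemma 8.** *Let $Q_0,\dots,Q_k$ be good squares. Suppose that $Q_1^*,\dots,Q_k^*$ are disjoint and lie at distance at least $3\varepsilon s(Q_0)$ from $\mathbb Z^2\setminus Q_0$. Put $\Omega=Q_0\setminus\bigcup_{j\ge1}Q_j$. Then, with an absolute implied constant,*
$$|S_\Omega f(x)|=O\bigl(K(|\Omega|+\varepsilon|Q_0|)\bigr).$$

*Proof.* Choose $F$ with $\Box^1F(z)=f(T^zx)$. Let $y_j$ and $s_j$ be the center and side of $Q_j$, and define
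$$w(z)=\varepsilon\min_{0\le j\le k}(s_j+|z-y_j|).$$
This function is $\varepsilon$-Lipschitz and at least $10$. It is at most $2\varepsilon s_j$ on $Q_j$ and at the corners of $Q_j$. At a corner $z$ of $Q_j$ we also have $w(z)\ge\varepsilon^2s_j$. Indeed, $s_i\ge s_j$ for $i\in\{0,j\}$, and the separation assumptions give $|z-y_i|\ge\varepsilon s_j$ for the other $i$.

By (G1), Lemma 7 applies at every $z$, with $W=W_x$ and $\ell(z)=\lceil2w(z)\rceil\le3w(z)$. It gives a split function $H_z$, with at most $0.03\,w(z)$ exceptional points on each row, column and diagonal. Define $\tilde F(z)=H_z(z)$. We claim that
$$\tilde F(z')-H_z(z')=O(Kw(z)^2)\quad\text{if }|z'-z|\le w(z),\tag{3}$$
$$\tilde F(z)-F(z)=O(K\varepsilon^2s_j^2)\quad\text{if $z$ is a corner of }Q_j.\tag{4}$$

For (3), both $H_z$ and $H_{z'}$ approximate $F$ on $z'+[0,w(z)]^2$. So $H_z-H_{z'}=O(Kw(z)^2)$ there, apart from fewer than $w(z)/10$ points on each row and column. We can choose a rectangle with corner $z'$ whose other three corners avoid these points. Since $H_z-H_{z'}$ is split, (3) follows.

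For (4), consider the odd squares inside $Q_j$ with corner $z$ and side at most $\ell(z)$. There are at least $w(z)\ge\varepsilon^2s_j$ of them, and their centers are consecutive points of a diagonal through $y_j$. By (G2), at least $w(z)/2$ of them are centered in $W_x$. At most $0.09\,w(z)$ have an exceptional corner other than $z$. Any remaining square gives $F(z)-H_z(z)=O(Kw(z)^2)$, proving (4).

By (4),
$$S_\Omega f(x)=F[Q_0]-\sum_{j\ge1}F[Q_j]=\tilde F[\Omega]+O(K\varepsilon^2|Q_0|).$$

Partition $\mathbb Z^2$ into the maximal dyadic squares $D$ with $s(D)\le\min_Dw$. Maximality gives $w\le3s(D)$ on $D$. By (3), $\tilde F[R]=O(K|D|)$ for every rectangle $R\subset D$.

If $D$ meets $Q_j$, then $s(D)\le2\varepsilon s_j$, so $D\subset Q_j^*$. Thus $D$ meets at most one of $Q_1,\dots,Q_k$. Consequently $D\cap\Omega$ is a rectangle with at most one rectangle removed, and $\tilde F[D\cap\Omega]=O(K|D|)$.

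Finally, if $D$ meets $\Omega$, each point of $D\setminus\Omega$ lies within $2\varepsilon s_j$ of the boundary of some $Q_j$, $j\ge0$. The squares meeting $\Omega$ therefore have total area at most $|\Omega|+O(\varepsilon|Q_0|)$. Summing over them proves the lemma. ∎

### End of the proof

Let $c_K$ be the essential infimum of $\liminf_nB_nf$ on $X_K$, and let $t>c_K$. The family
$$\mathcal F(x)=\{([-n,n]^2)^*:\ B_nf(x)<t,\ x\text{ is $(2n+1)$-good}\}$$
is infinite on a set of positive measure.

For a.e. $x\in X_K$ and all large $n$, the square $Q_0=[-n,n]^2$ is good. Apply Lemma 4 to $Q_0$ with a margin of width $\lceil3\varepsilon s(Q_0)\rceil$ removed. This supplies squares $Q_j$ as in Lemma 8, with $A_{Q_j}f(x)<t$ and $|\Omega|=O(\varepsilon|Q_0|)$. Hence
$$B_nf(x)\le t+O((K+|t|)\varepsilon).$$
Letting $\varepsilon\downarrow0$ and $t\downarrow c_K$ shows that $B_nf\to c_K$ a.e. on $X_K$. Since the sets $X_K$ increase to full measure, Theorem 3(a) follows. ∎

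## 6. Proof of Theorem 3(b)

It suffices to treat $d=7$, since further generators may act trivially. We use congruences to make only fourteen corners of a cube contribute to its sum. An identity of Prouhet–Tarry–Escott type then makes their total contribution vanish to order exactly seven.

### A trigonometric identity

Put
$$\Lambda(z)=z_1+z_2+z_3+z_4+2z_5+2z_6,\qquad \Sigma_\pm=\{v\in\{\pm1\}^7:\Lambda(v)=0,\ v_7=\pm1\}.$$
Let $\beta_1^2,\beta_2^2$ be the roots of $u^2-35u+259$, both of which are positive. Then
$$\beta_1^2+\beta_2^2=35=1+3^2+5^2,\qquad \beta_1^4+\beta_2^4=707=1+3^4+5^4,$$
whereas $\beta_1^6+\beta_2^6=15680=1+3^6+5^6-675$. Define
$$\theta(z)=\tfrac{\beta_1}4(z_1+z_2-z_3-z_4)+\tfrac{\beta_2}4(z_1-z_2+z_3-z_4)-\tfrac52z_5-\tfrac72z_6 .$$

Each of $\Sigma_\pm$ has fourteen elements. Twelve satisfy $v_6=-v_5$ and $v_1+\dots+v_4=0$. For these, and for each value of $v_5$, the difference $\theta(v)-v_5$ takes the values $\pm\beta_1,\pm\beta_2,0,0$. The other two satisfy $v_1=\dots=v_4=-v_5=-v_6$, and there $\theta(v)=-6v_5$.

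Using $\sin6t=2\sin t\,(\cos t+\cos3t+\cos5t)$, we obtain
$$\sum_{v\in\Sigma_\pm}v_5e^{it\theta(v)}=i\varphi(t),\tag{5}$$
where
$$\varphi(t)=4\sin t\,\bigl(1+\cos\beta_1t+\cos\beta_2t-\cos t-\cos3t-\cos5t\bigr)=\tfrac{15}4t^7+O(t^9).$$
Thus $\Psi(t)=\varphi(t)/(2t)^7$ is bounded on $(0,\infty)$ and tends to $0$ at infinity. There are also $c_0,t_0>0$ with $\Psi\ge c_0$ on $(0,t_0]$.

### One block

For $j\in\mathcal J=\{\pm2,\pm4,\pm6,\pm8\}$ put $L_j(z)=\Lambda(z)-jz_7$. On $\Sigma_\pm$ we have $L_j=\mp j$. Every other $v\in\{\pm1\}^7$ satisfies $L_j(v)=0$ for $j=\Lambda(v)v_7\in\mathcal J$.

Choose distinct primes $p_j>8$, with product $P$, and a real number $N>0$. Put $\chi(z)=(-1)^{\sum_{m\ne5}z_m}$. On the group $\prod_{j\in\mathcal J}\mathbb Z/p_j\times\{\zeta\in\mathbb C:|\zeta|=1\}$, with Haar measure, define
$$T^z(\omega,\zeta)=\bigl((\omega_j+L_j(z))_j,\ \zeta\,\chi(z)e^{i\theta(z)/N}\bigr),$$
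$$g=N^7\,1_{\{\omega=0\}}\operatorname{Im}\zeta,\qquad f=\prod_{m=1}^7(T_m-1)\,g .$$

Write $s=2n+1$ and $\mathbf 1=(1,\dots,1)$. Telescoping gives
$$B_nf=s^{-7}\sum_{v\in\{\pm1\}^7}v_1\cdots v_7\ g\circ T^{(\mathbf 1+sv)/2}.$$
Since $(-1)^{(1+sv_m)/2}=(-1)^{n+1}v_m$, we have $v_1\cdots v_7\,\chi((\mathbf 1+sv)/2)=v_5$.

Define a uniformly distributed residue $r$ modulo $P$ by $jr\equiv2\omega_j+L_j(\mathbf 1)\pmod{p_j}$. The indicator in the term $v$ equals $1$ exactly when
$$jr+sL_j(v)\equiv0\pmod{p_j}\quad\text{for all }j\in\mathcal J .$$
Suppose that $r$ is coprime to $P$. Then this condition never holds for $v\notin\Sigma_+\cup\Sigma_-$. For $v\in\Sigma_\pm$ it means $s\equiv\pm r\pmod P$, and these two cases exclude each other. With $\zeta'=\zeta e^{i\theta(\mathbf 1)/(2N)}$, identity (5) gives
$$B_nf=1_{\{s\equiv\pm r\ (\mathrm{mod}\ P)\}}\ \operatorname{Re}(\zeta')\ \Psi\!\left(\frac{s}{2N}\right).\tag{6}$$

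### Summing blocks

Put $M_0=10$. At stage $k\ge1$ choose successively:

* eight distinct primes greater than $2^kM_{k-1}$, with product $P_k$;
* $N_k\ge P_k/t_0$ such that $1,(\pi N_1)^{-1},\dots,(\pi N_k)^{-1}$ are rationally independent;
* $M_k>2P_k$ such that $|\Psi(s/(2N_k))|\le2^{-k}$ for $s\ge M_k$.

Let $X$ be the product of these blocks. The map $T^{e_5}$ adds $2$ modulo distinct odd primes and rotates the $k$th circle by the angle $-5/(2N_k)$. It is therefore an ergodic rotation, so the action is ergodic. Since $\mu(f_k\ne0)\le2^7/P_k$, the sum $f=\sum_kf_k$ has finitely many nonzero terms a.e.

By Borel–Cantelli, for a.e. point and all large $k$, the residue $r_k$ is coprime to $P_k$ and is not congruent to $\pm s$ for any $1\le s\le M_{k-1}$. Fix such a point, and let $M_{k-1}<s=2n+1\le M_k$ with $k$ large.

By (6), the blocks $l>k$ contribute nothing to $B_nf$. Each fixed block contributes $o(1)$ as $n\to\infty$, because $g_l$ is bounded. Apart from a fixed finite set of indices, the blocks $l<k$ contribute at most $2^{-l}$ each. Dominated convergence gives
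$$B_nf=B_nf_k+o(1).$$
In particular, $\sup_n|B_nf|<\infty$.

For each large $k$, there is an odd $s\in(M_{k-1},2P_k]$ congruent to $r_k$ modulo $P_k$. For this $s$ we have $\Psi(s/(2N_k))\ge c_0$. The $\zeta_k'$ are independent and uniform on the circle. Hence $\limsup_nB_nf\ge c_0$ and $\liminf_nB_nf\le-c_0$ a.e. ∎

## 7. Sharpness

Let $(Y,\sigma)$ be a Bernoulli shift with independent coordinates $h_i=h\circ\sigma^i\ge0$ and $\int\sqrt h=\infty$. By Borel–Cantelli, $\limsup h_i/i^2=\infty$ a.e. along every arithmetic progression. The planar examples below extend to $d>2$ by adding trivial generators.

**The threshold $1-\rho$ in Theorem 1 cannot be lowered in general.** The windows $[-qn,qn)$ have $\rho=1/q$. On $\mathbb Z/q\times Y$, let $T(u,y)=(u+1,\sigma y)$, $g=1_{\{u=0\}}h$ and $f=g\circ T-g$. All window sums vanish on $\{u\ne0\}$, which has measure $1-\rho$. Yet $A_n^+f$ has upper limit $\infty$ a.e. and tends to $0$ in measure.

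**Positive measure does not suffice in Theorem 2 for $d\ge2$.** On $\mathbb Z/3\times Y$, let $T^z(u,y)=(u+z_1,\sigma^{z_2}y)$. Put $f=\psi(u)h(y)$, where $\psi(0)=0$ and $\psi(\pm1)=\pm1$; compare the closing example of [3]. All centered box sums vanish on $\{u=0\}$. On $\{u=1\}$, for $3\mid n$, we have $B_nf\ge h_n/(2n+1)^2$, which is unbounded.

**Theorem 2 fails for $\kappa=1$, and Theorem 3(a) needs a two-sided bound.** On $Y$, let $T^z=\sigma^{z_1+z_2}$ and $f=2h_0-h_1-h_{-1}$. Then
$$B_nf=\frac{2h_0-h_{2n+1}-h_{-2n-1}}{(2n+1)^2}.$$
This has upper limit $0$ and lower limit $-\infty$ a.e.

**The conclusion of Theorem 3(a) cannot be strengthened to (RC).** Take distinct primes $p_k,q_k$ with $\sum_k(p_k^{-1}+q_k^{-1})<\infty$. On $\prod_k(\mathbb Z/p_k\times\mathbb Z/q_k)$, let $T^z$ add $(z_1+z_2,\,z_1-z_2)$ to each coordinate pair $(u_k,v_k)$. This action is ergodic. Put
$$g=\sum_kk(p_kq_k)^2\,1_{\{u_k=v_k=0\}},\qquad f=(T_1-1)(T_2-1)g .$$
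For a.e. $x$, we have $v_k\ne0$ and $u_k\ne-1$ for all large $k$. So $g(T^zx)$ is bounded on the lines $z_1=z_2$ and $z_1+z_2=1$. These lines contain all corners of the squares $[-n,n]^2$, and therefore $B_nf\to0$ a.e.

By the Chinese remainder theorem, some $1\le n\le p_kq_k$ satisfies $g(T^{(n,0)}x)\ge kn^2$. Hence $\liminf_nA_{[0,n)^2}f=-\infty$ a.e.

## References

1. M. A. Akcoglu and U. Krengel, *Ergodic theorems for superadditive processes*, J. Reine Angew. Math. 323 (1981), 53–67.
2. M. Blum, M. Luby and R. Rubinfeld, *Self-testing/correcting with applications to numerical problems*, J. Comput. System Sci. 47 (1993), 549–595.
3. C. Cuny and Y. Derriennic, *On the convergence of bilateral ergodic averages*, arXiv:2003.08280.
4. Y. Derriennic, *Ergodic theorem, reversibility and the filling scheme*, Colloq. Math. 118 (2010), 599–608.
5. M. Hochman, *On one-sided and two-sided ergodic averages of non-integrable functions*, Einstein Institute note (2010), as cited in [3].
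6. D. H. Hyers, *On the stability of the linear functional equation*, Proc. Nat. Acad. Sci. USA 27 (1941), 222–224.
7. U. Krengel, *Ergodic Theorems*, de Gruyter, 1985.
8. S. Saks, *Theory of the Integral*, 2nd ed., Monografie Matematyczne 7, 1937.
9. J. Woś, *Approximate convergence in ergodic theory*, Proc. London Math. Soc. (3) 53 (1986), 65–84.
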